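\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\ball{{\mathbb B}}
\def\one{{\mathbf 1}}
\def\bE{{\mathbf E}}
\def\T{{\mathcal T}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\X{{\mathcal X}}
\def\B{{\mathcal B}}
\def\dd{{\mathfrak d}}
\def\sd{\bigtriangleup}
\def\eps{\varepsilon}

\begin{document}

\title[Sharp bounds for near equality]{Sharp bounds for near equality in the Riesz-Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the exact infimum of the Riesz-Sobolev deficit over all triples of subsets of $\R^1$ with given measures, one of which lies at a given small distance from the class of intervals. No admissibility hypothesis is needed. In higher dimensions we determine the best local stability constant as a function of the three measures, up to a dimensional factor. Away from the borderline of admissibility this estimate is global, however unequal the measures are.
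\end{abstract}
\maketitle

\section{Introduction}

Let $A,B,C\subset\R^d$ have finite Lebesgue measures, and let $A^\star,B^\star,C^\star$ be the balls centered at $0$ with the same measures. The Riesz-Sobolev inequality \cite{riesz},\cite{sobolev} is
\begin{equation}\label{RS}
\langle \one_A*\one_B,\one_C\rangle\le\langle \one_{A^\star}*\one_{B^\star},\one_{C^\star}\rangle .
\end{equation}
The difference between the two sides is called the deficit. Burchard \cite{burchard} proved that if the radii of the balls satisfy the strict triangle inequalities, then the deficit vanishes only for compatibly centered homothetic ellipsoids.

For $d=1$, Christ \cite{christ1} obtained the following stability theorem. Let $M$ be the largest of the three measures, and suppose that the sum of any two of them exceeds the third by at least $\eta M$. If the deficit is at most $\eps M^2$, with $\eps\le K^{-1}\eta^4$, then there are intervals $I,J,L$, with centers $a,b,c$, such that
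\begin{equation}\label{old}
|A\sd I|,\,|B\sd J|,\,|C\sd L|\le K\eta^{-1}\eps^{1/2}M,\qquad |a+b-c|\le K\eta^{-2}\eps^{1/4}M .
\end{equation}
He later proved \cite{christ2} that in every dimension the deficit dominates the square of the distance to the set of extremizing triples, with a constant that depends in an unspecified way on the analogue of $\eta$. There are extensions to compact connected Abelian groups by Christ and Iliopoulou \cite{CI}, and in a special case to densities by Frank and Lieb \cite{FL}; their constants also depend on such a parameter. Shao and Xu \cite{SX} proved a robust form of Fre\u{\i}man's $3k-4$ theorem for sets of equal size, and deduced explicit bounds with exponent $\frac14$ when $A=B=C$. Carlen and Maggi \cite{CM} studied two large sets interacting through a fixed radial kernel. We know of no improvement of the dependence on $\eta$ in \eqref{old}.

Here we find the exact modulus of stability on the line, for arbitrary measures. In particular, the factor $K\eta^{-1}$ in \eqref{old} can be replaced by $2$, and by no smaller number. The hypothesis $\eps\lesssim\eta^4$ can be replaced by $\eps\lesssim\eta^2$, and by no smaller power. With $\sqrt8$ in place of $2$, the estimate survives in the borderline case $\eta=0$. By slicing, we then find the optimal dependence on all three measures of the local stability constant in $\R^d$.

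\section{Main theorems}

All sets in our statements are measurable, with finite, positive measures. For $\bE=(E_1,E_2,E_3)$ write
\[
\T(\bE)=\iint \one_{E_1}(x)\one_{E_2}(y)\one_{E_3}(-x-y)\,dx\,dy,\qquad \D(\bE)=\T(\bE^\star)-\T(\bE).
\]
These quantities are symmetric in the three sets, and the deficit in \eqref{RS} is $\D(A,B,-C)$. The \emph{slack} of three positive numbers is the sum of the two smaller ones minus the largest. It never exceeds the smallest of the three.

For $d=1$ let $e_j=|E_j|$, let $m=\min_j e_j$, and let $s$ be the slack of $e=(e_1,e_2,e_3)$. Put $\iota(E)=\inf_I|E\sd I|$, the infimum being over all bounded intervals, and
\[
\Theta(\delta,s)=\tfrac14\int_{-s}^\infty(\delta-|t|)_+\,dt=
\begin{cases}\frac14\delta^2-\frac18(\delta-s)_+^2&\text{if } s\ge0,\\[2pt] \frac18(\delta+s)_+^2&\text{if } s\le 0.\end{cases}
\]

\begin{theorem}\label{thm:exact}
Let $e_1,e_2,e_3>0$ be arbitrary, let $i\in\{1,2,3\}$, and let $0\le\delta\le10^{-5}m$. Then
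\[
\inf\big\{\D(\bE):\ E_j\subset\R,\ |E_j|=e_j,\ \iota(E_i)\ge\delta\big\}=\Theta(\delta,s).
\]
\end{theorem}

\begin{theorem}\label{thm:inverse}
Let $d=1$, $s\ge0$, and $\D=\D(\bE)\le10^{-9}m^2$. Then for each $j$,
\[
\iota(E_j)\le\sqrt{8\D},\qquad\text{and}\qquad \iota(E_j)\le2\sqrt{\D}\quad\text{if }\D\le\tfrac14s^2 .
\]
Moreover, there are intervals $I_j$ of lengths $e_j$, whose centers have sum zero, such that $\sum_j|E_j\sd I_j|\le132\sqrt\D$.
\end{theorem}

The constants $\sqrt8$ and $2$ are optimal by Theorem~\ref{thm:exact}. In the setting of \eqref{old} one has $m\ge s\ge\eta M$, so all these conclusions hold when $\eps\le10^{-9}\eta^2$.

The smallness hypotheses are necessary, apart from their numerical factors, which we have not optimized. Let $E_1=[-m/2,m/2]$, and let $E_2=-E_3$ be the union of two distant intervals of length $M/2\ge m$. Then $s=m$ and $\D=m^2/4$, so that $\eps=\eta^2/4$, while $\iota(E_2)=M/2$ is as large as we please.

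Now let $d\ge2$. Order the sets so that the radii of the $E_j^\star$ satisfy $r_1\le r_2\le r_3$, and suppose that $s=r_1+r_2-r_3$ is positive. Define
\begin{gather*}
\sigma=s/r_1\in(0,1],\qquad W=\sigma^{(d+3)/2}\,r_1^{d+1}r_3^{d-1},\\
\alpha(\bE)=\inf\max_j\frac{|E_j\sd(\Phi E_j^\star+z_j)|}{|E_j|},
\end{gather*}
where the infimum is over $\Phi\in SL(d,\R)$ and $z_1+z_2+z_3=0$. Each symmetric difference is thus compared with the measure of its own set.

\begin{theorem}\label{thm:high}
For each $d\ge2$ there are $c,K,N\in(0,\infty)$ such that, whenever $s>0$,
\begin{equation}\label{high}
\D(\bE)\ge c\,W\min\big(\alpha(\bE),\sigma^N\big)^2 .
\end{equation}
Conversely, for any such radii there are triples with $\alpha(\bE)$ positive and arbitrarily small for which $\D(\bE)\le KW\alpha(\bE)^2$.
\end{theorem}

If $\sigma$ is bounded below, then \eqref{high} reads $\D\gtrsim r_1^{d+1}r_3^{d-1}\alpha^2$, with no restriction on $\alpha$ or on $r_1/r_3$. If $s\ge\eta r_3$, then $\sigma\ge\eta$ and $W\ge\eta^{d+1}r_3^{2d}$. So \eqref{high} contains the main theorem of \cite{christ2}, with a constant polynomial in $\eta$. We expect that the truncation at $\sigma^N$ can be removed, but have not been able to prove this.

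The limit $r_1\to0$ yields a quadratic stability estimate for Petty's projection inequality. For a convex body $\Omega$, let $\Pi^*\Omega$ be the unit ball of the norm whose value at a unit vector $\theta$ is the $(d-1)$-dimensional volume of the projection of $\Omega$ onto $\theta^\perp$. Let $\ball$ be the Euclidean unit ball.

\begin{corollary}\label{cor:petty}
Let $\Omega\subset\R^d$, $d\ge 2$, be a convex body with $|\Omega|=|\ball|$. Then
\[
|\Pi^*\ball|\ge\big(1+c_d\inf_{\mathcal E}|\Omega\sd\mathcal E|^2\big)\,|\Pi^*\Omega|,
\]
where $\mathcal E$ ranges over the ellipsoids of measure $|\ball|$, and $c_d>0$.
\end{corollary}

The earlier stability estimate of B\"or\"oczky \cite{boroczky} uses the Banach-Mazur distance, with an exponent that grows with $d$.

\section{Outline and notations}

The argument has the following steps.
\begin{enumerate}
\item On the line, if the sets differ from compatibly centered intervals only near the endpoints, then any two of them can be replaced by intervals without decreasing $\T$. The remaining problem can be solved exactly.
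\item The parts far from the endpoints are removed by truncations, which change the measures but lose nothing in the inequality to be proved.
\item A continuous symmetrization converts local estimates into global ones.
\item For $d\ge2$ we slice by parallel lines. Most triples of fibers are shown to have positive slack. When $E_1$ is very small, this requires a calibration.
\item Theorem~\ref{thm:inverse} then shows that the fibers are nearly intervals with nearly affine midpoints. This holds in every direction, so the sets are nearly ellipsoids.
\end{enumerate}

Step (1) rests on a pigeonhole inequality of the kind used for the $3k-4$ theorem, as in \cite{SX}. Step (3), and the use of the first variation to control distant mass, come from \cite{christ2}. Step (5) quantifies the classical characterization of ellipsoids by midpoints of parallel chords; slicing is also central to \cite{burchard} and \cite{christ2}. Calibrations were developed for nonlocal perimeters by Cabr\'e \cite{cabre} and Pagliari \cite{pagliari}, and for the quantitative isoperimetric inequality by Hensel and Laux \cite{HL}.

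For $\{j,k,l\}=\{1,2,3\}$ put $f_j(x)=(\one_{E_k}*\one_{E_l})(-x)$, so that $\T(\bE)=\int_{E_j}f_j$. The corresponding function for $\bE^\star$ is $f_j^\star$, and its value on the boundary of $E_j^\star$ is $\tau_j$. We write $s_-=\max(-s,0)$ and $\nabla_Hg(x)=g(x+H)-g(x)$.

Besides \eqref{RS}, two known results will be used. The first is that every triple $\bE$ of bounded sets is joined to $\bE^\star$ by a path, continuous in $L^1$, along which the measures are constant and $\T$ is nondecreasing. See \cite[\S3]{christ2}; the construction goes back to \cite{BLL}. The second is Whitney's inequality \cite{DL}: for a ball $D\subset\R^n$ and $g\in L^1(D)$,
\begin{equation}\label{whitney}
\inf_{P\text{ affine}}\int_D|g-P|\le K_n\sup_H\int_{D\cap(D-2H)}|\nabla_H\nabla_Hg| .
\end{equation}

\begin{lemma}\label{lem:flow}
Fix the three measures. Let $Q\ge0$ be an $L^1$-continuous function of $\bE$ that vanishes at $\bE^\star$. Let $t>0$, and let $\Xi$ be continuous and nondecreasing. If $Q\le\Xi(\D)$ whenever $Q\le t$, then $\min(Q,t)\le\Xi(\D)$ for all $\bE$.
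\end{lemma}

\begin{proof}
By approximation we may assume that the sets are bounded. If $Q(\bE)>t$, the path contains a triple $\bE'$ with $Q(\bE')=t$. Then $t\le\Xi(\D(\bE'))\le\Xi(\D(\bE))$.
\end{proof}

\section{Replacing two sets by intervals}

Let $d=1$ until the end of \S\ref{sec:centers}. Put $\Lambda(e)=\T(\bE^\star)$. Then
\begin{equation}\label{fstar}
f_j^\star(x)=\min\big\{(\tfrac12(e_k+e_l)-|x|)_+,\,e_k,\,e_l\big\},\qquad \partial_j\Lambda(e)=f_j^\star(e_j/2)=\tau_j .
\end{equation}
Fix $i$, and let $k,l$ be the other two indices. Let $\Gamma(e,\delta)$ be the mean of the two values of $\Lambda$ obtained by replacing $e_i$ with $e_i+\delta$ and with $e_i-\delta$.

As a function of $e_i$, $\Lambda$ has second derivative $-\frac12$ on $(|e_k-e_l|,\,e_k+e_l)$, and $0$ elsewhere. The signed distance from $e_i$ to the nearer endpoint of this interval is $s$, and the other endpoint is at distance at least $m$. Hence
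\begin{equation}\label{LG}
\Lambda(e)-\Gamma(e,\delta)=\Theta(\delta,s)\qquad(0\le\delta\le m).
\end{equation}
Our aim is therefore the inequality
\begin{equation}\label{aim}
\T(\bE)\le\Gamma(e,\delta)\qquad\text{for }0\le\delta\le\iota(E_i).
\end{equation}

\begin{lemma}\label{lem:intervals}
If $E_k$ and $E_l$ are intervals, then \eqref{aim} holds.
\end{lemma}

\begin{proof}
An interval $I$ of length $b$ satisfies $\delta\le|E_i\sd I|=e_i+b-2|E_i\cap I|$. Thus
\[
|E_i\cap I|\le\min\big(b,\tfrac12(e_i+b-\delta),e_i\big)=\tfrac12\min(e_i-\delta,b)+\tfrac12\min(e_i+\delta,b).
\]
The sets $\{f_i>t\}$ are intervals, and their lengths $b(t)$ depend only on $e_k,e_l$. Integrate the inequality in $t$, and use $\Lambda(e)=\int_0^\infty\min(e_i,b(t))\,dt$.
\end{proof}

\begin{lemma}\label{lem:ends}
Suppose that there are numbers $a_j>6R>0$ such that
\[
\{|x|\le\tfrac12a_j-R\}\subset E_j\subset\{|x|\le\tfrac12a_j+R\}\qquad(j=1,2,3).
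\]
Then $E_k,E_l$ can be replaced by intervals $J_k,J_l$ of the same measures without decreasing $\T$. Consequently \eqref{aim} holds.
\end{lemma}

\begin{proof}
Call an indicator function $P$ a \emph{step at $x_0$} if it equals $0$ to the left of $x_0-R$ and $1$ to the right of $x_0+R$. Let $\bar P=\one_{(t,\infty)}$, with $t$ chosen so that $\int(P-\bar P)=0$. For steps $P,P'$ at $x_0,x_0'$,
\begin{align*}
(P*P')(x)-\int(1-P(y))(1-P'(x-y))\,dy&=\int\big(P(y)+P'(x-y)-1\big)\,dy\\&=x-t-t'.
\end{align*}
Both terms on the left are nonnegative, and one of them vanishes if $|x-x_0-x_0'|>2R$. Since $(\bar P*\bar P')(x)=(x-t-t')_+$, the function $P*P'-\bar P*\bar P'$ is nonnegative and is supported within distance $2R$ of $x_0+x_0'$.

Write $\one_{E_k}=P_k-Q_k$, where $P_k=\one_{E_k\cup(0,\infty)}$ and $Q_k=\one_{(0,\infty)\setminus E_k}$ are steps at $-a_k/2$ and $a_k/2$. Define $J_k$ by $\one_{J_k}=\bar P_k-\bar Q_k$, and define $J_l$ likewise. Expand $g=\one_{E_k}*\one_{E_l}-\one_{J_k}*\one_{J_l}$ into four terms. We see that $g$ can be positive only within $2R$ of $\pm\frac12(a_k+a_l)$, and negative only within $2R$ of $\pm\frac12(a_k-a_l)$. Also $\int g=0$.

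Since $\min(a_k,a_l)>6R$, either $a_i+6R<a_k+a_l$ or $a_i-6R>|a_k-a_l|$. In the first case $g\le0$ on $-E_i$. In the second, $g\ge0$ on the complement of $-E_i$. In both cases $\int_{-E_i}g\le0$, as required.
\end{proof}

\section{Truncations}

\begin{proposition}\label{prop:local}
Let $u=m/100$. If $s\ge-u$ and $\sum_j|E_j\sd E_j^\star|\le u$, then \eqref{aim} holds for every $i$.
\end{proposition}

\begin{proof}
Assume that $e_3$ is the largest measure. Then
\[
\tau_3=s_+/2,\qquad\tau_1=e_2-s_+/2,\qquad\tau_2=e_1-s_+/2 .
\]
Note that $\delta\le\iota(E_i)\le u$. Put $I_j(t)=\{|x|\le e_j/2+t\}$. We will alter the sets by six moves. The symbols $e,s,\tau_j,f_j^\star,I_j$ always refer to the initial triple, and $E_j,f_j,\delta$ to the current one.

A move adds to one set $E_j$, or deletes from it, a set $S\subset E_j\sd I_j(0)$. If $j=i$, it also replaces $\delta$ by $(\delta-|S|)_+$. Moves preserve the inequalities $\delta\le\iota(E_i)$ and $\sum_j|E_j\sd I_j(0)|\le u$. In particular $|f_j-f_j^\star|\le u$ at all times.

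Consider $\Gamma$ evaluated at the current measures and the current $\delta$. A move changes it by $\pm\omega|S|$, where $\omega$ is an average of values of $\partial_j\Lambda$ at points within $\ell^1$ distance $2u$ of $e$. This is clear if $j\ne i$. If $j=i$, perform the move gradually: as long as $\delta>0$, one of the numbers $|E_i|\pm\delta$ is constant and the other changes twice as fast as $|E_i|$. From \eqref{fstar} we obtain
\begin{equation}\label{rate}
|\omega-\tau_j|\le2u,\qquad 0\le\omega\le|E_{j'}|\quad\text{for }j'\ne j .
\end{equation}
When $j'=i$, the last bound holds because $|E_i|$ is the mean of $|E_i|\pm\delta$. The move changes $\T$ by $\pm\int_Sf_j$. So $\Gamma-\T$ does not increase if we add only points at which $f_j\ge\omega$, and delete only points at which $f_j\le\omega$.

First delete $E_j\setminus I_j(4u)$ for $j=1,2$. On this set $f_j^\star\le\tau_j-3u$, so $f_j\le\omega$. Next add $I_3(-4u)\setminus E_3$ to $E_3$. On this set $f_3^\star\ge s/2+4u\ge\tau_3+3u$, so $f_3\ge\omega$. From now on
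\[
E_1\subset I_1(4u),\qquad E_2\subset I_2(4u),\qquad E_3\supset I_3(-4u).
\]

Now delete $E_3\setminus I_3(11u)$. On this set the first two inclusions give $f_3\le(s/2-3u)_+$, which is at most $\omega$ by \eqref{rate}.

Then add $I_1(-11u)\setminus E_1$ to $E_1$. With $\gamma=\frac12(s-e_1)+8u\le8u$, the last two inclusions give
\[
|E_2|-f_1(x)\le\big|I_2(4u)\setminus(-x-I_3(-4u))\big|\le(\gamma+x)_++(\gamma-x)_+ .
\]
The right side is nondecreasing in $|x|$, and equals $(s/2-3u)_+$ at $|x|=e_1/2-11u$. Since $|E_2|\ge e_2-u$, the added points satisfy $f_1\ge\min(|E_2|,\tau_1+2u)\ge\omega$. Finally, add $I_2(-11u)\setminus E_2$ to $E_2$ in the same way.

The resulting triple satisfies the hypothesis of Lemma~\ref{lem:ends} with $a_j=e_j$ and $R=11u$. Thus $\Gamma-\T$ is nonnegative at the end, and hence it was so at the start.
\end{proof}

\section{Centers of intervals, and the general case for $d=1$}\label{sec:centers}

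Let $\rho(\bE)$ be the infimum of $\sum_j|E_j\sd(E_j^\star+z_j)|$ over $z_1+z_2+z_3=0$. It is attained if it is less than $2m$.

\begin{lemma}\label{lem:centers}
If $s\ge-m/100$, then $\min(\rho(\bE),m/100)\le132(\sqrt{\D}+s_-)$.
\end{lemma}

\begin{proof}
Put $q=\sqrt\D+s_-$. By Lemma~\ref{lem:flow} and a translation, we may assume that $\sum_j|E_j\sd E_j^\star|\le m/100$. Proposition~\ref{prop:local} and \eqref{LG} give $\frac18(\iota(E_j)-s_-)_+^2\le\D$, so $\iota(E_j)\le3q$.

Let $J_j$ be a best approximation to $E_j$ among the intervals of length $e_j$, and let $c_j$ be its center. Then $|E_j\sd J_j|\le2\iota(E_j)$ and $|c_j|\le|E_j\sd E_j^\star|$. Thus $b=\sum_j|E_j\sd J_j|\le18q$, and $h=|c_1+c_2+c_3|\le m/100$. If $e_3$ is the largest measure, then by \eqref{fstar},
\begin{equation}\label{shift}
\D(J_1,J_2,J_3)=\int_0^h\big[f_3^\star(\tfrac12e_3-t)-f_3^\star(\tfrac12e_3+t)\big]\,dt\ge\tfrac12(h-\tfrac12s_-)_+^2 .
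\end{equation}

Replace the $J_j$ by the $E_j$, one at a time. At each stage $f_j$ is uniformly within $h+b$ of $f_j^\star(\cdot-c_j)$, and $\int(\one_{E_j}-\one_{J_j})f_j^\star(\cdot-c_j)\le0$. So $\T$ increases by at most $b(h+b)$ in all. With \eqref{shift} this gives
\[
h\le\tfrac12s_-+\sqrt{2\D}+\sqrt{2b(h+b)}\le\tfrac32q+b+\tfrac12(h+b).
\]
Hence $h\le57q$. Translating one of the intervals by $\pm h$ shows that $\rho\le b+2h\le132q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Since $132\sqrt\D<m/100$, Lemma~\ref{lem:centers} gives $\rho\le132\sqrt\D$. After a translation Proposition~\ref{prop:local} applies, so $\Theta(\iota(E_j),s)\le\D$. Now $\Theta(\delta,s)$ is strictly increasing in $\delta$, is at least $\delta^2/8$, and equals $\delta^2/4$ for $\delta\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\iota(E_i)\ge\delta$. The inequality $\D\ge\Theta(\delta,s)$ is immediate if $s\le-\delta$ or if $\D\ge\delta^2/4$. Otherwise $132(\sqrt\D+s_-)\le198\delta<m/100$, and it follows from Lemma~\ref{lem:centers}, Proposition~\ref{prop:local} and \eqref{LG}.

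For the converse let $E_k,E_l$ be intervals centered at $0$, and let
\[
E_i=\{|x|\le\tfrac12(e_i-\delta)\}\ \cup\ \bigcup_{p=1}^n\Big\{\frac{(2p-1)\delta}{2n}\le|x|-\tfrac12(e_i-\delta)\le\frac{p\delta}{n}\Big\}.
\]
Then $|E_i|=e_i$. The largest value of $|E_i\cap I|-|I\setminus E_i|$ over intervals $I$ is $e_i-\delta$, so $\iota(E_i)=\delta$. As $n\to\infty$, $\one_{E_i}$ tends weakly to the mean of the indicator functions of the centered intervals of lengths $e_i\pm\delta$. Thus $\T(\bE)\to\Gamma(e,\delta)$.
\end{proof}

\section{Normalizations in higher dimensions}

From now on $d\ge2$. Dilate so that $r_2=1$, and write $r_1=a$ and $r_3=1+\ell$, where $\ell=a-s=(1-\sigma)a$. Put $\alpha=\alpha(\bE)$ and $\eps=(\D/W)^{1/2}$. By Lemma~\ref{lem:flow}, \eqref{high} will follow if $\alpha\le K\eps$ whenever $0<\alpha\le c\sigma^N$. We may assume that $\eps\le\alpha$.

A constant $\kappa\in(0,\frac1{10})$, depending only on $d$, will be chosen in \S\ref{sec:end}. Constants written $K_d$ do not depend on $\kappa$. Those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$ and $\kappa$. We write $P\lessapprox Q$ if $P\lesssim\sigma^{-n}Q$ for some $n=n(d)$.

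A quantity is \emph{negligible}, and is denoted by $\N$, if it is $\lessapprox\alpha^{1+\gamma}$ for some $\gamma=\gamma(d)>0$. By the choice of $c$ and $N$, each of the finitely many quantities below that are $\lessapprox\alpha^\gamma$ may be assumed to be as small as we wish.

\subsection*{Position}
Let $F_j=r_j^{-1}E_j$ and $\varphi_j=\one_{F_j}-\one_\ball$. Fix a smooth, compactly supported radial function $\omega$ that equals $1$ on $2\ball$. Using the affine symmetries of $\T$, we can arrange that
\begin{equation}\label{position}
\|\varphi_j\|_1\le K_d\alpha\quad\text{for all }j,\qquad \int\varphi_j\,\omega P=O(\alpha^2\|P\|).
\end{equation}
The second condition is imposed for linear forms $P$ when $j=1,2$, and for harmonic quadratic forms $P$ when $j=1$.

Indeed, the first condition can be achieved by the definition of $\alpha$. Next replace $F_j$ by $e^MF_j+w_j$, where $M$ is symmetric with trace zero, $\sum r_jw_j=0$, and $|M|,|w_j|\le K_d\alpha$. This changes the integral in \eqref{position} by $\int_\ball\nabla P\cdot(Mx+w_j)\,dx+O(\alpha^2\|P\|)$. The vectors $w_1,w_2$ can be chosen to cancel the linear moments, and $M$ to cancel the quadratic ones.

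Define
\[
\dd(x)=\min\big(1,\big||x|-1\big|\big),\qquad\mu_j=\int|\varphi_j|\,\dd .
\]

\subsection*{Triangles}
By Heron's formula, the area of any triangle satisfies
\begin{equation}\label{heron}
\text{area}^2\asymp(\text{slack of the sides})\cdot(\text{shortest side})\cdot(\text{longest side})^2 .
\end{equation}
Choose unit vectors $v_j\in\R^2$ with $\sum r_jv_j=0$. Let $\Delta=r_jr_k|\det(v_j,v_k)|$, $j\ne k$, be twice the area of the triangle with sides $r_j$. Then
\begin{equation}\label{Delta}
\Delta^2\asymp sa,\qquad W\asymp\Delta^{d-1}s^2 .
\end{equation}

The function $f_j^\star$ is a nonincreasing function of $t=|x|$. Its derivative is minus the measure of a $(d-1)$-dimensional disc, whose radius is the altitude over the side $t$ of the triangle with sides $t,r_k,r_l$. By \eqref{heron}, this radius is $\asymp\Delta/r_j$ for $|t-r_j|\le s/2$. Hence $|f_j^\star(x)-\tau_j|\gtrapprox a^dr_j^{1-d}\,\dd(x/r_j)$, and
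\begin{equation}\label{firstvar}
\int f_j^\star\,(\one_{E_j^\star}-\one_{E_j})=\int_{E_j\sd E_j^\star}|f_j^\star-\tau_j|\gtrapprox a^{d+1}\mu_j .
\end{equation}

\subsection*{Fibers}
Fix a direction, and take it to be that of the last coordinate in $x=(x',x_d)$. All estimates will be uniform in this direction. Parametrize the triples with $x_1'+x_2'+x_3'=0$ by $(d-1)\times2$ matrices $X$, through $x_j'=r_jXv_j$. Then $dx_1'\,dx_2'=\Delta^{d-1}dX$.

Let $\D_X$ be the one-dimensional deficit of the fibers of the $E_j$ over the points $x_j'$. Its integral with respect to $dx_1'\,dx_2'$ is the increase in $\T$ under Steiner symmetrization, which is at most $\D$ by \eqref{RS}. Thus
\begin{equation}\label{fiberdef}
\int\D_X\,dX\lesssim\eps^2s^2 .
\end{equation}

With $\|X\|$ the operator norm, let
\[
\X=\{X:\|X\|<1-\kappa\},\qquad D=\{\xi\in\R^{d-1}:|\xi|<1-2\kappa\}.
\]
The image of Lebesgue measure on $\X$ under $X\mapsto Xv_j$ has density $\lesssim1$ everywhere, and $\gtrsim1$ on $D$.

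Put $l(\xi)=(1-|\xi|^2)^{1/2}$. For $X\in\X$, the fibers of the balls $E_j^\star$ have half-lengths
\[
L_j=r_j\,l(Xv_j)=r_j\big|(I-X^TX)^{1/2}v_j\big|\ge\kappa^{1/2}r_j\ge3\kappa r_j .
\]
These are the sides of a linear image of our triangle, whose area is $\asymp\Delta$. By \eqref{heron} their slack is $\gtrsim s$. Moreover $L_2+L_3-L_1\ge\kappa^{1/2}$ if $a\le\kappa^{1/2}$. Therefore
\begin{equation}\label{modelslack}
L_1-|L_2-L_3|\gtrsim s,\qquad L_2+L_3-L_1\gtrsim s/a .
\end{equation}

Let $S(t)=\min(1,\frac12(1+t)_+)$ and $\zeta(t)=S(t/\kappa)$, so that $\zeta(t)+\zeta(-t)=1$. If an interval contains $[-\kappa,\kappa]$, then the integral of $\zeta$ over it is its right endpoint. Accordingly, we measure the displacements of the two ends of a fiber, and of its midpoint, by
\[
u_j^\pm(\xi)=\int\zeta(\pm t)\,\varphi_j(\xi,t)\,dt,\qquad g_j=\tfrac12(u_j^+-u_j^-).
\]
Evaluating functions with subscript $j$ at $Xv_j$, set
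\[
h(X)=\sum_jr_jg_j,\qquad w(X)=\sum_\pm\big(a|u_1^\pm|+a|u_2^\pm|+|u_2^\pm-r_3u_3^\mp|\big).
\]
Note that $|h|\le w$.

\section{Exceptional fibers}

\begin{proposition}\label{prop:bad}
Each $\mu_j$ is negligible. For any constant $\vartheta=\vartheta(d,\kappa)>0$,
\begin{equation}\label{tail}
\int_\X(w-\vartheta s)_+\,dX\le a\N .
\end{equation}
\end{proposition}

We may treat the six terms of $w$ separately, and may decrease $\vartheta$. If $|\xi|<1-\kappa$ and $0<\tau<1$, then the set $\{\dd\le\tau\}$ meets the line over $\xi$ in a set of length $O(\tau)$. So
\begin{equation}\label{cheb}
|u_j^\pm(\xi)|\le\int|\varphi_j(\xi,t)|\,dt\lesssim\tau+\tau^{-1}\int(|\varphi_j|\,\dd)(\xi,t)\,dt .
\end{equation}
Once the $\mu_j$ are known to be negligible, this disposes of the terms $a|u_1^\pm|$ and $a|u_2^\pm|$: take for $\tau$ a small multiple of $\sigma$.

\subsection*{The case $a\ge\alpha^{1/(2d+6)}$}
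Expand $\T$ about $\bE^\star$. The terms of second and third order are $O(\alpha^2)$, and so is $\D$. By \eqref{firstvar}, $\mu_j\lessapprox a^{-d-1}\alpha^2\le a^2\alpha^{3/2}$. Now \eqref{cheb}, with $\tau$ a small multiple of $s$, gives \eqref{tail}.

\medskip
For the rest of this section let $a<\alpha^{1/(2d+6)}$, so that $a\alpha$ is negligible. Write $(A,B,C)=(E_1,E_2,-E_3)$ and $\psi_A=\one_A-\one_{A^\star}$, and define $\psi_B,\psi_C$ likewise. Set
\[
U(A,B,C)=\int_A\int\one_B(y)\big(1-\one_C(x+y)\big)\,dy\,dx=|A||B|-\T(\bE).
\]
Let $\mu=\int(|\psi_B|+|\psi_C|)\,\dd$. Then $\mu_2+\mu_3\lesssim\mu+a\alpha$.

\subsection*{Reduction to bounded $A$}
Let $G(x)=\|\one_B-\one_C(x+\cdot)\|_1$ and $V(H)=\|\nabla_H\one_B\|_1$. Then
\[
2U=\int_A(G+|B|-|C|),\qquad |\nabla_HG(x)|\le V(H)\le G(x)+G(x+H).
\]
We have $U=U(A^\star,B^\star,C^\star)+\D\lesssim a^{d+1}$ and $|C|-|B|\lesssim a$, so the mean of $G$ over $A$ is $O(a)$. For $|H|\le a$, the set $A\cap(A-H)$ has measure $\gtrsim a^d$, and averaging over it gives $V(H)\lesssim a$. Since $V$ is subadditive,
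\begin{equation}\label{Gbound}
G(x)\lesssim a+|x|\qquad\text{for all }x .
\end{equation}

On the other hand $V(H)\gtrsim\min(1,|H|)$. For $|H|\ge1$ this follows from $\|\psi_B\|_1\lesssim\alpha$. For $|H|\le1$, the integral of $\nabla_H\one_B$ against $\omega(y)\,y\cdot H/|H|$ is $-|H|(|\ball|+O(\alpha))$.

Since $G(x)\ge V(x)-G(0)$, there is a constant $K\ge3$ with $\inf_{|x|>Ka}G\ge\sup_{|x|\le3a}G$. Replace the part of $A$ in $\{|x|>Ka\}$ by a subset of $\{2a<|x|<3a\}\setminus A$ of the same measure. This does not increase $\D$, and it does not change $\mu_1$, $\|\psi_A\|_1$, $B$ or $C$. So we may assume that $|x|\le Ka$ on $A$.

\subsection*{A calibration}
Let $\lambda=\alpha^{2/3}$. For $|x|\le Ka$ and $\frac14\le|y|\le3$ define
\[
\pi(x,y)=a^{-1}\big(|x+y|-|y|-\ell\big),\qquad\chi_0=S(\pi/\lambda).
\]
Then $|\operatorname{grad}_y\pi|\lesssim1$. Let $z=r\theta$, where $|\theta|=1$ and $\frac13\le r\le2$, and let $t\in[0,1]$. The function $\pi(x,z-tx)$ equals $(x\cdot\theta-\ell)/a+O(a)$. Its gradient in $x$ is $\theta/a+O(1)$, and its derivative in $r$ is $O(a)$. In particular,
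\begin{equation}\label{slab}
\big|\{x:|x|\le Ka,\ |\pi(x,z-tx)|\le\lambda\}\big|\lesssim\lambda a^d .
\end{equation}

Let $p$ be the mean of $S((x\cdot\theta-\ell)/\lambda a)$ over $x\in A^\star$, and let $p_t(r)$ be the mean of $\chi_0(x,z-tx)$. Neither depends on $\theta$, and the preceding facts give
\begin{equation}\label{pbounds}
1\lessapprox p\le\tfrac12,\qquad|p_t(r)-p|+|p_t'(r)|\lesssim a .
\end{equation}

We now adapt $\chi_0$ to the set $A$. Since $a$ and $\lambda$ are much smaller than $\sigma$, the set $\{x\in A^\star:|\pi(x,y)|\le\lambda/2\}$ has measure $\gtrapprox\lambda a^d$. Since $|A^\star\setminus A|\lesssim\alpha a^d$, it follows that $\int_A\chi_0(1-\chi_0)\,dx\gtrapprox\lambda a^d$. For $\frac13\le|y|\le2$ put
\[
k(y)=\frac{\int\psi_A\chi_0\,dx}{\int_A\chi_0(1-\chi_0)\,dx},\qquad\chi_1=\chi_0-k\chi_0(1-\chi_0).
\]
The numerator is $O(\alpha a^d)$, with gradient $O(\alpha a^d/\lambda)$. By \eqref{slab} the denominator has gradient $O(a^d)$. Hence $|k|\lessapprox\alpha/\lambda$ and $|\operatorname{grad}k|\lessapprox\alpha/\lambda^2$. In particular $|k|\le1$, so $0\le\chi_1\le1$. By construction $\int_A\chi_1\,dx=\int_{A^\star}\chi_0\,dx$.

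Finally let
\[
\phi(y)=\big(1-9(\dd(y)-(K+1)a)_+^2\big)_+,\qquad\chi(x,y)=p+\phi(y)\big(\chi_1(x,y)-p\big).
\]
The cutoff $\phi$ is supported in $\{\dd<\frac12\}$, and $(1-\phi)+|\operatorname{grad}\phi|\lesssim\dd$. Thus $\chi$ is defined for all $y$, takes values in $[0,1]$, and satisfies
\begin{equation}\label{chifar}
\min(\chi,1-\chi)\ge p(1-\phi)\gtrapprox\dd(y)^2\qquad\text{if }\dd(y)\ge2(K+1)a .
\end{equation}

\begin{lemma}\label{lem:marginals}
For $t=0,1$, the function $M_t(z)=\int_A(\chi(x,z-tx)-p)\,dx$ differs from a constant by $\lessapprox a^{d+1}(\dd(z)+a+\alpha/\lambda)$.
\end{lemma}

\begin{proof}
Write $\one_A(\chi-p)=\one_{A^\star}\phi\,(\chi_0-p)+Y$, where
\[
Y(x,y)=\phi(y)\big[\psi_A\,(\chi_0-p)-\one_A\,k\chi_0(1-\chi_0)\big].
\]
The first term contributes $|A|\phi(z)(p_t(|z|)-p)+O(a^{d+1}(\dd(z)+a))$ to $M_t(z)$. By \eqref{pbounds}, this equals $|A|(p_t(1)-p)$ up to an error of the same order.

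As for $Y$, we have $\int Y(x,z)\,dx=0$. The local Lipschitz constant of $Y$ in $y$ is $\lessapprox\lambda^{-1}|\psi_A|+\alpha\lambda^{-2}\one_{|\pi|\le\lambda}$. Integrating along the segment from $z$ to $z-tx$, and using \eqref{slab}, gives $|\int Y(x,z-tx)\,dx|\lessapprox a^{d+1}\alpha/\lambda$.
\end{proof}

With $\one_B$ evaluated at $y$ and $\one_C$ at $x+y$, there is the identity
\[
\one_B(1-\one_C)=\chi\,(\one_B-\one_C)+\mathcal R,\qquad\mathcal R=(1-\chi)\one_B(1-\one_C)+\chi\,(1-\one_B)\one_C\ge0 .
\]
Let $\B=a^{-d-1}\int_A\int\mathcal R\,dy\,dx$. Let $\B^\star$ be the same quantity with $B^\star,C^\star$ in place of $B,C$. Integrating the identity for both pairs gives
\begin{equation}\label{calib}
U(A,B,C)-U(A,B^\star,C^\star)=a^{d+1}(\B-\B^\star)+\int M_0\psi_B-\int M_1\psi_C .
\end{equation}

We claim that $\B^\star\lesssim\lambda^2$. If $y\in B^\star$ and $x+y\notin C^\star$, then $\phi(y)=1$ and $a\pi\ge1-|y|\ge0$. So $\chi=1$ unless $|\pi|\le\lambda$ and $\dd(y)\le\lambda a$. Similarly, if $y\notin B^\star$ and $x+y\in C^\star$, then $\chi=0$ with the same exception. The claim follows from \eqref{slab}.

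The left side of \eqref{calib} is $\D$ minus the quantity in \eqref{firstvar} with $j=1$. Recall that $\D\lesssim a^{d+1}\alpha^2$, that $\int\psi_B=\int\psi_C=0$, and that $\lambda^2=\alpha^2/\lambda=\alpha^{4/3}$. Lemma~\ref{lem:marginals} therefore yields
\begin{equation}\label{garding}
\B+\mu_1\lessapprox\mu+\N .
\end{equation}

\subsection*{Mass far from the sphere}
Let $\varrho=\alpha^{1/(2d+6)}>a$ and $\tau=\varrho^{1/3}$. Where $\dd(y)>\tau/4$ we have $\one_{B^\star}(y)=\one_{C^\star}(x+y)$, so \eqref{chifar} gives
\begin{equation}\label{mismatch}
|A|^{-1}\int_A\int_{\dd(y)>\tau/4}|\psi_B(y)-\psi_C(x+y)|\,dy\,dx\lessapprox\tau^{-2}a\B .
\end{equation}
For $|H|\le a$, compare both $\psi_B(y)$ and $\psi_B(y+H)$ with $\psi_C(x+y)$, and average over $x\in A\cap(A+H)$. This gives $\int_{\dd>\tau/3}|\nabla_H\psi_B|\lessapprox\tau^{-2}a\B$. Adding $O(\varrho/a)$ such increments,
\[
\int_{\dd>\tau/2}|\nabla_H\psi_B|\lessapprox\varrho\tau^{-2}\B=\tau\B\qquad\text{for }|H|\le\varrho .
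\]

Wherever $\psi_B\ne0$, the mean of $|\nabla_H\psi_B|$ over $|H|\le\varrho$ is at least $1-O(\alpha\varrho^{-d})\ge\frac12$. Hence $\int_{\dd>\tau/2}|\psi_B|\lessapprox\tau\B$. By \eqref{mismatch}, also $\int_{\dd>\tau}|\psi_C|\lessapprox\tau\B$. Thus $\mu\lessapprox\tau(\alpha+\B)$. Insert this in \eqref{garding} and absorb the term $\tau\B$. We conclude that $\B$, $\mu$ and all the $\mu_j$ are negligible.

\subsection*{End of the proof of Proposition~\ref{prop:bad}}
By reflection in $x_d$, it remains only to treat the term $y_*=u_2^+-r_3u_3^-$. Let $X\in\X$ and $t_0=L_3-L_2$. Put $x=(x_1',t)$ with $|t|\le a$, and $y=(x_2',y_d)$. Then
\begin{equation}\label{line}
\int\zeta(y_d)\big(\one_B(y)-\one_C(x+y)\big)\,dy_d=t-t_0+y_*+O\Big(a\int|\psi_C|\,\dd\,dz_d\Big),
\end{equation}
where the last integral is over the line above $x_1'+x_2'$. Indeed, the balls contribute $t-t_0$, and $r_3u_3^-=\int\zeta(z_d/r_3)\psi_C\,dz_d$. The difference $\zeta(z_d-t)-\zeta(z_d/r_3)$ is $O(a)$ and is supported in $|z_d|\le2\kappa$, where $\dd\gtrsim1$. The integral over $\X$ of the error term in \eqref{line} is $O(a\mu)$.

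By \eqref{modelslack}, the intervals $J_\pm=t_0\pm[\vartheta s,2\vartheta s]$ lie in $[-L_1,L_1]$ if $\vartheta$ is small. Let $t\in J_\pm$. At $y_d=L_2$ we have $\pm\pi(x,y)\gtrsim\sigma$. So for a small constant $c'$ and $|y_d-L_2|\le c'\sigma$, we have $\chi_1=1$ if $t\in J_+$, and $\chi_1=0$ if $t\in J_-$. At all other points with $y_d\ge-\kappa$ we have $\dd(y)\gtrsim\sigma$, and \eqref{chifar} applies.

Thus on the support of $\zeta$ we have $\chi\gtrapprox1$ if $t\in J_+$, and $1-\chi\gtrapprox1$ if $t\in J_-$. Hence $\int\mathcal R\,dy_d$ controls the negative part of the left side of \eqref{line} for $t\in J_+$, and its positive part for $t\in J_-$.

Suppose that the fiber of $A$ over $x_1'$ contains at least half of each of $J_\pm$. Averaging over those values of $t$ gives
\[
(|y_*|-2\vartheta s)_+\lessapprox s^{-1}\iint\one_A\,\mathcal R\,dy_d\,dt+a\int|\psi_C|\,\dd\,dz_d .
\]
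The integral of the right side over $\X$ is $\lesssim\Delta^{1-d}s^{-1}a^{d+1}\B+a\mu\le a\N$.

For the remaining $X$, the point $\xi=Xv_1$ satisfies $\int|\varphi_1(\xi,t)|\,dt\ge\vartheta\sigma/2$. By \eqref{cheb}, such $\xi$ form a set of negligible measure. For each fixed $\xi$, \eqref{line} with $t=0$ and \eqref{Gbound} give $\int|y_*|\,dx_2'\lesssim a$. These $X$ therefore contribute at most $\Delta^{1-d}a^{d-1}\N\cdot a\le a\N$. Since $\vartheta$ was arbitrary, the proposition is proved. \qed

\section{Midpoints of fibers}

Write $\beta=\eps+\N$. Let $n_j(\xi)$ be the measure of the symmetric difference between the fiber of $F_j$ over $\xi$ and the interval of the same measure centered at $g_j(\xi)$.

\begin{lemma}\label{lem:h}
$\int_\X|h|\,dX\lesssim s\beta$, and $\int_Dn_j\lesssim\beta$.
\end{lemma}

\begin{proof}
Suppose first that $w(X)\le2\vartheta s$. Then $|u_j^\pm|\le w/a\le2\vartheta$. The fibers of the $E_j$ have measures $e_j=2L_j+r_j(u_j^++u_j^-)$, and
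\[
e_1-|e_2-e_3|\ge2(L_1-|L_2-L_3|)-w,\qquad e_2+e_3-e_1\ge2(L_2+L_3-L_1)-2w/a .
\]
Fix $\vartheta\le\kappa/4$ so small that, by \eqref{modelslack}, the slack of $(e_1,e_2,e_3)$ is $\gtrsim s$.

Suppose in addition that $\D_X\le c's^2$, for a small constant $c'$. Theorem~\ref{thm:inverse} provides intervals $r_jI_j$, with centers summing to zero, that are within $132\D_X^{1/2}$ of the fibers. Then
\[
\int_{I_j}\zeta(\pm t)\,dt=l(Xv_j)+u_j^\pm+O(\D_X^{1/2}/r_j)>\kappa .
\]
This forces $I_j\supset[-\kappa,\kappa]$, so the center of $I_j$ is $g_j+O(\D_X^{1/2}/r_j)$. Thus $|h|\lesssim\D_X^{1/2}$ and $n_j(Xv_j)\lesssim\D_X^{1/2}/s$.

If $w\le2\vartheta s$ but $\D_X>c's^2$, then $|h|\le w\lesssim\D_X^{1/2}$. If $w>2\vartheta s$, then $|h|\le2(w-\vartheta s)_+$. The first assertion now follows from \eqref{fiberdef}, \eqref{tail} and the Cauchy-Schwarz inequality.

The same estimates show that the last two cases occur on a set of measure $\lesssim\eps^2+\N$. Hence $\int_D\min(n_j,8)\lesssim\beta$. Finally $n_j$ is at most twice the measure of the fiber, so $\int_D(n_j-8)_+\le2|F_j\setminus2\ball|\le2\mu_j$.
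\end{proof}

The next step loses no power of $\sigma$ or of $a$.

\begin{lemma}\label{lem:affine}
There are $b\in\R^{d-1}$ and $b_j\in\R$, with $\sum r_jb_j=0$, such that $\int_D|g_j(\xi)-b\cdot\xi-b_j|\,d\xi\lesssim\beta$ for each $j$.
\end{lemma}

\begin{proof}
Let $\{j,k,l\}=\{1,2,3\}$. Let $v^\perp$ be the rotation of $v$ through a right angle, and put $\theta_{jk}=v_j\cdot v_k^\perp$, so that $|\theta_{jk}|=\Delta/(r_jr_k)$. Adding $u\otimes v_k^\perp$ to $X$ leaves $Xv_k$ fixed and adds $\theta_{jk}u$ to $Xv_j$. Therefore
\[
\nabla_{u\otimes v_k^\perp}\nabla_{u'\otimes v_l^\perp}h(X)=r_j\,\big(\nabla_{\theta_{jk}u}\nabla_{\theta_{jl}u'}g_j\big)(Xv_j).
\]
Integrate over $X=\xi\otimes v_j+\xi'\otimes v_j^\perp$, with $\xi\in D$ and $|\xi'|\le\kappa/3$. If $|u|,|u'|\le\kappa/3$, all the matrices involved lie in $\X$. So
\[
\int_D|\nabla_H\nabla_{H'}g_j|\lesssim s\beta/r_j\qquad\text{for }|H|\le\tfrac13\kappa|\theta_{jk}|,\quad|H'|\le\tfrac13\kappa|\theta_{jl}| .
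\]

For any $|H|\le1$, the difference $\nabla_H\nabla_Hg_j(\xi)$ is a sum of $nn'$ values of $\nabla_{H/n}\nabla_{H/n'}g_j$, at points of the segment from $\xi$ to $\xi+2H$. The preceding estimate applies with
\[
nn'\asymp|\theta_{jk}\theta_{jl}|^{-1}=r_j\cdot r_1r_2r_3/\Delta^2\asymp r_j/s .
\]
By \eqref{whitney}, there are affine functions $P_j$ with $\int_D|g_j-P_j|\lesssim\beta$.

To compare the $P_j$, fix a smooth probability density $\Psi(X)$ that depends only on the Hilbert-Schmidt norm of $X$, and vanishes when that norm exceeds $\frac12$. Its image under $X\mapsto Xv_j$ is a smooth radial density $\bar\Psi$, the same for each $j$. Integrate $h$ against the derivative of $\Psi$ in the direction $u\otimes v_l^\perp$, with $|u|=1$. Since $r_j\theta_{jl}=-r_k\theta_{kl}=\pm\Delta/r_l$, we get
\[
\frac{\Delta}{r_l}\,\Big|\int(g_j-g_k)\,\partial_u\bar\Psi\Big|\lesssim s\beta .
\]
As $\Delta/r_l\gtrsim s$, the gradients of the $P_j$ agree up to $O(\beta)$. Integrating $h$ against $\Psi$ itself gives $\sum r_jP_j(0)=O(\beta)$. It remains to adjust the gradients and $P_3(0)$ by $O(\beta)$.
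\end{proof}

\section{From reflections to ellipsoids}\label{sec:end}

We now finish the proof of \eqref{high}. Let $Z=D\times\R$ and $\nu=\sum_j\int_{\R^d\setminus Z}|\varphi_j|$. On $Z$, the function $(2\zeta(t)-1)l(\xi)-t\,\omega(\xi,t)$ is bounded, is Lipschitz in $t$, and vanishes at $t=\pm l(\xi)$. It is therefore $O(\dd)$. If $P(\xi)$ is $1$ or a coordinate function, it follows that
\[
\Big|2\int_Dg_j\,l\,P\,d\xi-\int\varphi_j\,\omega\,x_dP(x')\,dx\Big|\le K_d\nu+O(\mu_j).
\]
By \eqref{position}, the second integral is $O(\alpha^2)$ if $j=1$, and also if $j=2$ and $P=1$.

The functions $1,\xi_1,\dots,\xi_{d-1}$ are orthogonal in $L^2(D,l\,d\xi)$, and their norms are bounded below independently of $\kappa$. So Lemma~\ref{lem:affine} gives $|b|+|b_1|+|b_2|\le K_d\nu+O(\beta)$. Also $|b_3|\le|b_1|+|b_2|$. If $F_j^\dagger$ is the Steiner symmetrization of $F_j$, we conclude that
\begin{equation}\label{steiner}
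|(F_j\sd F_j^\dagger)\cap Z|\le\int_D(n_j+2|g_j|)\le K_d\nu+O(\beta).
\end{equation}

Now let the direction $\theta$ of the fibers vary, and let $R_\theta$ be the reflection in $\theta^\perp$. By \eqref{steiner} and the definition of $\nu$,
\[
|F_j\sd R_\theta F_j|\le K_d\nu(\theta)+O(\beta).
\]
If $\dd(x)\le\kappa$ and $x\notin Z$, then $(x\cdot\theta)^2\le6\kappa$. For fixed $x$, this happens for a proportion at most $K_d\kappa^{1/2}$ of all directions. Hence the mean of $\nu(\theta)$ is at most $K_d\kappa^{1/2}\alpha+\N$. Call a quantity \emph{small} if it is at most $K_d\kappa^{1/2}\alpha+O(\beta)$. We have shown that the mean of $|F_j\sd R_\theta F_j|$ is small.

For a unit vector $x$ and uniformly distributed $\theta$, the point $y=R_\theta x$ has a density on the sphere proportional to $|x-y|^{2-d}$, which is bounded below. So if $q(r)$ is the proportion of the sphere of radius $r$ that lies in $F_j$, then $\int q(1-q)\,r^{d-1}dr$ is small. Thus $|F_j\sd\Sigma|$ is small, where $\Sigma$ is the radial set $\{x:q(|x|)>\frac12\}$.

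Choose a direction in which $\nu$ does not exceed its mean. By \eqref{steiner}, over some $\xi$ with $|\xi|\le\frac14$ the fiber of $\Sigma$ differs from a centered interval by a set of small length. The map $t\mapsto(|\xi|^2+t^2)^{1/2}$ is increasing and $1$-Lipschitz on $[0,\infty)$. So within the shell $\frac12\le|x|\le2$, the set $\Sigma$ differs by a set of small measure from some ball $r\ball$, with $\frac12\le r\le2$. Outside this shell, $F_j\sd r\ball$ has measure at most $2\mu_j$.

Therefore $|F_j\sd r\ball|$ is small. Since $|F_j|=|\ball|$, so is $|F_j\sd\ball|$. That is,
\[
|\ball|\,\alpha\le\max_j\|\varphi_j\|_1\le K_d\kappa^{1/2}\alpha+O(\eps)+\N .
\]
Choose $\kappa$ so that $K_d\kappa^{1/2}\le|\ball|/3$. Then choose $c,N$ so that $\N\le|\ball|\alpha/3$ whenever $\alpha\le c\sigma^N$. We obtain $\alpha\lesssim\eps$, and \eqref{high} is proved. \qed

\section{Optimality, and Petty's inequality}

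\begin{proof}[Proof of the converse in Theorem~\ref{thm:high}]
For small $t>0$, let $F$ be the image of $\ball$ under $(x',x_d)\mapsto(x',x_d+t|x'|^2)$, and let $\bE=(r_1F,r_2F,-r_3F)$. The radial function of $F$ on the unit sphere is $1+t(x_d-x_d^3)+O(t^2)$. That of an ellipsoid within $O(t)$ of $\ball$ is a polynomial of degree at most $2$, up to $O(t^2)$. Since $x_d^3$ does not agree with such a polynomial on the sphere, $\alpha(\bE)\asymp t$.

The Steiner symmetrization of $\bE$ is $\bE^\star$, so $\D$ is the integral of the deficits of the fibers. Consider nonempty fibers over $r_1\xi$, $r_2\xi'$ and $-r_1\xi-r_2\xi'$. Put $R=r_1+r_2=r_3+s$ and $q=r_1r_2R^{-1}|\xi-\xi'|^2$. These fibers are intervals whose centers have sum
\[
h=t\big(r_1|\xi|^2+r_2|\xi'|^2-r_3^{-1}|r_1\xi+r_2\xi'|^2\big),\qquad|h|\le t(q+2s).
\]
By the identity in \eqref{shift}, their deficit is at most $h^2$, and it vanishes if their half-lengths satisfy $L_3-L_1-L_2\ge|h|$.

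The point $(r_1\xi+r_2\xi',L_1+L_2)$ has norm at most $(R^2-Rq)^{1/2}\le r_3+s-q/2$. So if $q\ge6s$ and $t\le\frac14$, then $L_3-L_1-L_2\ge q/2-s\ge|h|$. Only pairs with $q<6s$ contribute, and for these $|\xi-\xi'|^2\le12\sigma$ and $|h|\le8ts$. Hence
\[
\D\lesssim t^2s^2\sigma^{(d-1)/2}(r_1r_2)^{d-1}\asymp t^2W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:petty}]
Let $\|\cdot\|_\Omega$ be the norm whose unit ball is $\Pi^*\Omega$. Then $|(\Omega+x)\setminus\Omega|\le\|x\|_\Omega$, and for $\Omega=\ball$ the ratio of the two sides tends to $1$ as $x\to0$. Take $\bE=(t\Pi^*\Omega,\Omega,-\Omega)$ with $t\to0$, and put $q=(|\Pi^*\Omega|/|\Pi^*\ball|)^{1/d}$. Then $\sigma=1$ and $E_1^\star=tq\,\Pi^*\ball$. So
\[
|E_1||\ball|-\T(\bE)\le\tfrac{d}{d+1}\,t\,|E_1|,\qquad|E_1||\ball|-\T(\bE^\star)=\big(\tfrac d{d+1}+o(1)\big)\,tq\,|E_1|\asymp W .
\]
Since $\alpha(\bE)\le2$, \eqref{high} gives $q^{-1}\ge1+c_d\inf_{\mathcal E}|\Omega\sd\mathcal E|^2$ in the limit. This implies the assertion.
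\end{proof}

\end{document}
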